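# Approximation Schemes for Fair and Matroid-Constrained Rank Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unconstrained Kemeny rank aggregation has a polynomial-time approximation scheme (PTAS). Under fairness constraints, the best known ratios were $2+\varepsilon$ for one constrained prefix and $2.881$ for several, and the existence of a PTAS was an explicit open problem. We give a PTAS when the top $k$ candidates must form a base of an arbitrary matroid, which solves that problem. For flag matroids we prove a dichotomy: two constrained prefixes admit a PTAS, and three do not unless P = NP. For any fixed number of groups, we give a PTAS under arbitrary constraints on the group counts of all prefixes. This fails for an unbounded number of groups unless P = NP. All our algorithms satisfy the constraints exactly.

## 1. Introduction

A *ranking* of the candidates $[n]$ is a permutation $\sigma$, where $\sigma(e)$ is the position of $e$. Let $w(e,f)$ be the fraction of voters who rank $e$ above $f$. The average Kendall tau distance from $\sigma$ to the voters is
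$$\operatorname{cost}(\sigma)=\sum_{\sigma(e)<\sigma(f)}w(f,e).$$
We minimize this over a nonempty family of *feasible* rankings and call the minimum $\mathrm{OPT}$. Our algorithms use only $w\ge0$ and $w(e,f)+w(f,e)=1$, so they also apply to feedback arc set in tournaments.

In fair rank aggregation [3, 15], the candidates are partitioned into groups. The notion of *$k$-fairness* imposes proportional lower and upper quotas on each group among the top $k$ candidates. *Block fairness* imposes them on regularly spaced prefixes, and *strict fairness* on all sufficiently long prefixes.

Ando and Yokoi [1] generalized the first two notions. A *flag matroid with $s$ levels* is a sequence of matroids $M_1,\dots,M_s$ on $[n]$, of ranks $k_1<\dots<k_s$, such that
$$\operatorname{rk}_{M_i}(Y)-\operatorname{rk}_{M_i}(X)\le \operatorname{rk}_{M_{i+1}}(Y)-\operatorname{rk}_{M_{i+1}}(X)\qquad(X\subseteq Y).$$
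A ranking is feasible if its top $k_i$ candidates form a base of $M_i$ for every $i$. The case $s=1$ contains $k$-fairness with any number of groups.

### Previous results

Kenyon-Mathieu and Schudy [11] gave a PTAS for the unconstrained problem. For the fair problem, the approach of [3, 15] gives ratio $3$. Chakraborty, Das, Dey and Yan [4] obtained $2+\varepsilon$ for $k$-fairness, and $2.881$ whenever a closest feasible ranking can be computed. They asked whether a PTAS exists. Ando and Yokoi [1] extended these two ratios to matroids and flag matroids respectively, and proved NP-hardness for two voters and one partition matroid. Recent work on the related footrule objective [5] does not improve these bounds. We know of no earlier result excluding a PTAS for any of these models.

### New results

**Theorem 1.** Rank aggregation under a flag matroid with $s\le2$ levels, given by independence oracles, has a deterministic PTAS. For $s=1$, the algorithm takes time $f(\varepsilon)n^{O(1)}$ plus $f(\varepsilon)$ calls to the unconstrained scheme, for some function $f$.

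In particular, $k$-fair rank aggregation has a PTAS for any number of groups. This answers the question of [4].

The next theorem allows constraints on every prefix. The *group word* of a ranking lists the group labels of its candidates from top to bottom.

**Theorem 2.** Suppose there are $g$ groups, and a ranking is feasible when its group word is accepted by a finite automaton $\mathcal A$ given in the input. A $(1+\varepsilon)$-approximation can be found deterministically in time $n^{O_\varepsilon(g)}|\mathcal A|^{O(1)}$.

An automaton with $(n+1)^g$ states can track the group counts of the current prefix. So for fixed $g$, Theorem 2 gives a PTAS for block fairness, strict fairness, the arbitrary prefix quotas of Celis, Straszak and Vishnoi [2], and any other efficiently checkable condition on the count vector of each prefix. A fixed number of overlapping groups is handled by using membership patterns as labels.

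Neither the bound on $s$ nor the bound on $g$ can be dropped.

**Theorem 3.** There is $\varepsilon_0>0$ such that $(1+\varepsilon_0)$-approximation is NP-hard, even with two voters, under each of the following:

- (a) a flag matroid consisting of three explicitly represented binary matroids;
- (b) arbitrary lower and upper prefix quotas for disjoint groups of size at most three.

The dependence of our running times on $\varepsilon$ is very large. We do not settle block or strict fairness with an unbounded number of groups, beyond the cases covered by Theorem 1.

### Approach

We start from a near-optimal unconstrained ranking. Up to a small error, the constrained optimum arises from it by rearranging some intervals and making long single-candidate moves. The costs of the moves add up. The cost of a rearrangement is nearly determined by a constant number of counts. For matroids, we optimize this description by local search. For groups, we optimize it at all scales by dynamic programming.

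Single-candidate moves and dense subinstances are also central in [11], and random shifting of grids is standard. Lemma 7 adapts the shortest-negative-cycle argument for matroid intersection [14, Chapter 41]. Cutting long exchanges into short pieces follows [6, 12].

## 2. Preliminaries

We write $\|\cdot\|$ for the $\ell_1$ norm, $d_{\rm KT}$ for Kendall tau distance, and $[P]$ for the indicator of a statement $P$. We use the following known results.

**(F1)** The unconstrained problem has a deterministic PTAS [11].

**(F2)** For rankings, $d_{\rm KT}(\sigma,\tau)\le\|\sigma-\tau\|\le2d_{\rm KT}(\sigma,\tau)$ [8].

**(F3)** *Weak regularity* [10], in the deterministic form of [9, Theorem 2.1]. Given $\eta>0$ and $w\in[0,1]^{V\times V}$, one can partition $V$ into $O_\eta(1)$ classes in time $O_\eta(|V|^2)$ so that the following holds. For all $S,T\subseteq V$, the sum of $w$ over $S\times T$ is within $\eta|V|^2$ of a number that depends only on how many elements of each class lie in $S$ and in $T$.

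**(F4)** Let $I,J$ be bases of a matroid. Join $e\notin I$ to $f\in I$ when $I-f+e$ is a base. This graph has a perfect matching on $I\triangle J$. Conversely, if $|I'|=|I|$ and the graph has a unique perfect matching on $I\triangle I'$, then $I'$ is a base [14, Corollary 39.12a and Theorem 39.13].

**(F5)** Run the greedy algorithm on each matroid of a flag matroid, using the same order. The resulting bases are nested. Each has minimum weight for all weights that are nondecreasing in that order [1, Section 3].

**(F6)** There are constants $\gamma_0>0$ and $b_0$ for which the following is NP-hard [13]. Given triples $T\subseteq X\times Y\times Z$, where $|X|=|Y|=|Z|=m$ and each element lies in between $1$ and $b_0$ triples, distinguish instances with a perfect matching from those where every matching has at most $(1-\gamma_0)m$ triples.

### Normalization

Let $\varepsilon=1/K$ for a sufficiently large integer $K$, and put
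$$R=K^{2K},\qquad \delta=\varepsilon^3/R^2.$$
Unsubscripted $O(\cdot)$ hides absolute constants. It suffices to achieve ratio $1+O(\varepsilon)$. To *guess* an object means to try all possibilities and keep the cheapest feasible output.

Compute a $(1+\varepsilon)$-approximate unconstrained ranking by (F1), and relabel the candidates so that it is the identity $\mathrm{id}$. Fix an optimal feasible ranking $\sigma^*$, and set
$$d_e=|\sigma^*(e)-e|,\qquad \Phi=\sum_e d_e.$$
A pair on which two rankings disagree contributes $1$ to the sum of their costs. Hence (F2) gives
$$\operatorname{cost}(\mathrm{id})\le2\,\mathrm{OPT},\qquad \Phi\le6\,\mathrm{OPT}.\tag{1}$$

A *key vector* is any $p\in[n]^n$. It represents the ranking $\bar p$ obtained by sorting by key, with ties broken by label. Put $a_{ef}=1-2w(f,e)\in[-1,1]$ and
$$\Delta(p)=\operatorname{cost}(\bar p)-\operatorname{cost}(\mathrm{id})=\sum_{e<f,\ p_e>p_f}a_{ef}.$$
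Sorted matching is optimal on a line, so $\|\bar p-p\|\le\|\sigma-p\|$ for every ranking $\sigma$, as used in [7]. Together with (F2) and the choice of $\mathrm{id}$, this gives
$$|\Delta(p)-\Delta(\sigma)|\le2\|p-\sigma\|,\qquad \Delta(p)\ge-\varepsilon\,\mathrm{OPT}.\tag{2}$$

An interval $V\subseteq[n]$ is both a set of candidates and a set of positions. We write $\Delta_V$ for the sum defining $\Delta$, restricted to pairs in $V$. Starting from $\mathrm{id}$ and changing only the key of $e$ to $t$ costs
$$c_e(t)=\sum_{e<f<t}a_{ef}+\sum_{t<f<e}a_{fe}.$$

## 3. The structure of an optimal ranking

The three lemmas in this section do not depend on the type of constraint.

**Lemma 4 (moves add up).** Partition an interval $V$ into intervals $C$ of size at most $\Lambda$. Let $r:V\to V$ map each $C$ into itself. Let $p:V\to V$ agree with $r$ outside a set $S$ with $|S|\le\Lambda$. Then
$$\Big|\Delta_V(p)-\sum_C\Delta_C(r)-\sum_{e\in S}c_e(p_e)\Big|\le6\Lambda|S|.$$

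*Proof.* Note that $\sum_C\Delta_C(r)=\Delta_V(r)$, and expand the expression over pairs. A pair disjoint from $S$ contributes zero.

Suppose $e\in S$ and $f\notin S$, and the part containing $f$ contains neither $e$ nor $p_e$. Then $r$ does not invert the pair, and $f$ and $r_f$ lie on the same side of $p_e$. This pair also contributes zero.

At most $2\Lambda|S|$ other pairs have exactly one member in $S$, and each contributes at most $2$ in absolute value. At most $|S|^2/2$ pairs lie inside $S$, and each contributes at most $3$. ∎

Call a map *two-to-one* if it takes each value at most twice.

**Lemma 5 (profiles).** There is an integer $q=q(\delta)$ with the following property. For an interval $V$ and $\Lambda\ge|V|$, one can compute in time $O_\delta(n^2)$ a partition of the candidates $V$ into *classes*, and of the positions $V$ into intervals (*slabs*) of diameter at most $\delta\Lambda$. There are at most $q$ class–slab pairs.

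The *profile* of $r:V\to V$ records how many candidates of each class it sends to each slab. If $r$ is two-to-one and $r'$ has the same profile, then
$$|\Delta_V(r)-\Delta_V(r')|\le3\delta\Lambda^2.$$
If $\Lambda\le1/\delta$, the profile determines the map.

*Proof.* If $\Lambda\le1/\delta$, use singleton classes and slabs. Otherwise use at most $1/\delta$ slabs of $\lceil\delta\Lambda\rceil$ positions, the last possibly shorter. Take the classes from (F3) with $\eta=\delta^3$.

For two distinct slabs, the total cost of pairs with one key in each is within $\delta^3\Lambda^2$ of a function of the profile. Summed over all pairs of slabs, these costs differ between $r$ and $r'$ by at most $\delta\Lambda^2$.

Under either map, each slab receives at most $4\delta\Lambda$ candidates. Pairs sharing a slab therefore cost between $0$ and $2\delta\Lambda^2$ in total. ∎

A *hierarchy* is defined as follows. Choose $\alpha\in\{0,\dots,K-1\}$, and put $\Lambda_j=K^{2\alpha}R^j$ for $j\ge0$. Let $j_{\max}$ be least with $\Lambda_{j_{\max}}\ge n$. Choose an integer shift $0\le\beta<\Lambda_{j_{\max}}$. For $j<j_{\max}$, the *cells of level $j$* are the nonempty sets
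$$[n]\cap(\beta+i\Lambda_j,\ \beta+(i+1)\Lambda_j],\qquad i\in\mathbb Z.$$
For $j\ge j_{\max}$, the only cell is $[n]$. A cell of level $j\ge1$ splits into at most $R+1$ cells of level $j-1$, its *children*. There are $O_\varepsilon(n)$ hierarchies.

**Lemma 6 (separation of scales).** There are a hierarchy and a set $E_0$ with $\sum_{e\in E_0}d_e\le2\varepsilon\Phi$ such that the following holds. If $e\notin E_0$, and $e$ and $\sigma^*(e)$ lie in different cells of level $j$, then $d_e>K\Lambda_j$.

*Proof.* Choose $\alpha$ and then $\beta$ uniformly at random. Put $e$ into $E_0$ in either of two cases:

1. $\Lambda_j/K<d_e\le K\Lambda_j$ for some $j$.
2. The positions $e$ and $\sigma^*(e)$ are separated at the least level $j$ with $d_e\le\Lambda_j/K$.

The intervals $(K^{2i-1},K^{2i+1}]$ are disjoint, so case 1 occurs for at most one value of $\alpha$. Given $\alpha$, case 2 has probability at most $d_e/\Lambda_j\le\varepsilon$. Some outcome therefore satisfies the bound on $E_0$.

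Suppose $e\notin E_0$ is separated from $\sigma^*(e)$ at level $j$, and hence at all lower levels. Since case 2 fails, $d_e>\Lambda_j/K$. Since case 1 fails, $d_e>K\Lambda_j$. ∎

Both algorithms guess this hierarchy. For the analysis, define $p^\circ_e=e$ for $e\in E_0$, and $p^\circ_e=\sigma^*(e)$ otherwise. By (2),
$$\|p^\circ-\sigma^*\|\le2\varepsilon\Phi,\qquad \Delta(p^\circ)\le\Delta(\sigma^*)+4\varepsilon\Phi.\tag{3}$$
For a cell $V$, define $p^V:V\to V$ by $p^V_e=p^\circ_e$ if $p^\circ_e\in V$, and $p^V_e=e$ otherwise. Since $p^V_e\in\{e,\sigma^*(e)\}$, this map is two-to-one.

## 4. Proof of Theorem 1

### 4.1 Local search with a matroid penalty

Put $\kappa_i=k_i+\frac12$. We measure the infeasibility of a key vector by
$$\operatorname{Pen}(p)=\sum_{i=1}^s\ \min_{B\text{ base of }M_i}\Big(\sum_{e\in B}(p_e-\kappa_i)_++\sum_{e\notin B}(\kappa_i-p_e)_+\Big).$$
The bracket equals
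$$\sum_e(\kappa_i-p_e)_+-k_i\kappa_i+\sum_{e\in B}p_e.\tag{4}$$
By (F5), the minima are attained by the nested greedy bases for the order $\bar p$.

Let $\ell=1/\delta$. Two key vectors are *neighbours* if they differ in at most $2\ell$ keys when $s=2$, or in at most two keys when $s=1$.

**Lemma 7.** Let $H(p)=\sum_eh_e(p_e)+9\operatorname{Pen}(p)$, where the functions $h_e$ are arbitrary. If no neighbour of $p$ has smaller $H$, then for every key vector $p^*$,
$$H(p)\le H(p^*)+9\|p-p^*\|/\ell.$$

*Proof.* Divide $H$ by $9$. Let $N_1=M_1$. Let $N_2$ be the dual of $M_2$, or the rank-zero matroid if $s=1$. Using (4) and absorbing separable terms into the $h_e$, we can write $H(p)$ as the minimum of
$$G(p,I_1,I_2)=\sum_e\big(h_e(p_e)+p_e[e\in I_1]-p_e[e\in I_2]\big)$$
over all pairs of bases $I_i$ of $N_i$. These bases need not be disjoint. By (F5), however, there are disjoint minimizers $I_1,I_2$ for $p$, and disjoint minimizers $J_1,J_2$ for $p^*$.

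Let $\gamma(e)$ be the change in the term of $e$ on passing from $(p,I_1,I_2)$ to $(p^*,J_1,J_2)$. Put $y(e)=|p_e-p^*_e|$ and $\omega(e)=\gamma(e)+y(e)/\ell$. Extend these functions additively to sets. Suppose for a contradiction that $\omega([n])<0$.

*Chains.* Draw an arc $e\to f$ of type $i$ when $e\in J_i\setminus I_i$, $f\in I_i\setminus J_i$, and $I_i-f+e$ is a base of $N_i$. Call a vertex *entering* if it lies in some $J_i\setminus I_i$, and *leaving* if it lies in some $I_i\setminus J_i$. By disjointness, the index $i$ is unique in each case.

A *chain* is a directed cycle, or a directed path from a non-leaving vertex to a non-entering vertex. The path may be a single vertex. The two perfect matchings given by (F4) partition $[n]$ into chains. So some chain has negative $\omega$-weight. Choose such a chain $D$ with the fewest vertices. If $D$ is a path, close it with an artificial arc.

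*Any set of real arcs of $D$ can be exchanged simultaneously.* The type-$i$ arcs of $D$ form a perfect matching between $D\cap(J_i\setminus I_i)$ and $D\cap(I_i\setminus J_i)$. We claim that this perfect matching is unique.

Suppose there is another. Take two copies of the arcs of $D$, and substitute the other matching in one copy. Every vertex now has in-degree and out-degree two. Some arc is a chord of $D$, and it forms a non-spanning cycle together with part of the unchanged copy. Remove this cycle and decompose the remaining arcs into cycles.

Each vertex lies in exactly two cycles of the full decomposition. Since one cycle is non-spanning, at most one is spanning. The non-spanning cycles thus have total weight $\omega(D)$ or $2\omega(D)$. One of them gives a smaller negative chain, a contradiction.

A submatching of a unique perfect matching is unique on its own vertices. By (F4), performing the exchanges along any set of real arcs of $D$ therefore turns $I_1,I_2$ into bases.

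*Short chains.* If $|D|\le2\ell$, perform all exchanges of $D$ and give its vertices their $p^*$-keys. Then $G$ changes by $\gamma(D)\le\omega(D)<0$, so a neighbour has smaller $H$. When $s=1$, no vertex is both entering and leaving. Hence $|D|\le2$, and this case always applies.

*Long chains.* If $|D|>2\ell$, cut the cycle $D$ into $\lfloor|D|/\ell\rfloor\ge2$ segments of at most $2\ell$ vertices. By averaging over rotations, we may assume that the set $D_0$ of first vertices of the segments satisfies $y(D_0)\le y(D)/\ell$. Let $\theta(e)$ be $1$ on $I_1\setminus J_1$, $-1$ on $I_2\setminus J_2$, and $0$ elsewhere.

Take a segment $P$ with first vertex $u$, and let $v$ be the vertex following $P$. Give the vertices of $P$ their $p^*$-keys, and perform the exchanges along the real arcs with tail in $P$. Every vertex of $P$ reaches its state in $(p^*,J_1,J_2)$, except that $u$ is not removed from its old base. Outside $P$, the only change is that $v$, if leaving, is removed from its old base. So $G$ changes by
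$$\gamma(P)+\theta(u)p^*_u-\theta(v)p_v.$$
Summing over the segments gives
$$\gamma(D)+\sum_{u\in D_0}\theta(u)(p^*_u-p_u)\le\omega(D)<0.$$
Some segment therefore yields a neighbour with smaller $H$, a contradiction. ∎

### 4.2 The algorithm

Guess $U=\lceil\mathrm{OPT}\rceil\le n^2$. Put $\mu=q/\delta^2$ and $U_0=(8\mu\ell RK^2)^2$.

Suppose first that $U<U_0$. By (1), every $d_e$ is at most $6U_0$. The top-$k_i$ set of $\sigma^*$ then differs from $\{1,\dots,k_i\}$ only within distance $6U_0$ of $k_i$. Guess these sets among $O_\varepsilon(1)$ possibilities, and order each resulting block using (F1). Pairs in different blocks cost the same as in $\sigma^*$, so this is a $(1+\varepsilon)$-approximation.

Now suppose $U\ge U_0$, so that $U\le2\,\mathrm{OPT}$. Use only the cells of the least level whose scale $\Lambda$ is at least $K\sqrt U$. Then $\Lambda\le RK\sqrt U$, and therefore
$$\delta\Lambda^2\le\varepsilon U,\qquad 8\mu\ell\Lambda\le\varepsilon U.\tag{5}$$
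A cell is *active* if it contains some $k_i$. There are at most two active cells. Apply Lemma 5 to each of them.

Call $e$ a *mover* of a key vector $p$ unless $p_e=e$, or $e$ and $p_e$ lie in the same active cell. Let $S(p)$ be the set of movers. Let $r(p)$ be obtained by resetting the key of each mover to its label. Thus $r(p)$ maps each cell into itself and is the identity on inactive cells.

Let $\operatorname{pr}(p)$ be the concatenated profiles of $r(p)$ on the active cells. It has at most $2q$ coordinates. Each candidate in an active cell contributes one unit vector to it, depending only on that candidate's key.

Guess a vector $z$ with coordinates in $\{0,\Lambda/\mu,2\Lambda/\mu,\dots,\Lambda\}$. There are $O_\varepsilon(1)$ choices. Define
$$L(p)=\sum_{e\in S(p)}\big(c_e(p_e)+6\Lambda\big),\qquad Q(p)=\mu\|\operatorname{pr}(p)-z\|_2^2,$$
$$F(p)=L(p)+9\operatorname{Pen}(p)+Q(p).$$

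The algorithm has three steps.

1. Start with $p=\mathrm{id}$.
2. While some neighbour decreases $F$ by more than $\varepsilon U/n$, move to it.
3. Compute the nested greedy bases $B_i$ for $\bar p$. Output the ranking $\sigma$ that lists $B_1$, then $B_2\setminus B_1$ if $s=2$, then the remaining candidates. Within each block, use the order $\bar p$.

The output is feasible. For every guess, $F(\mathrm{id})=O_\varepsilon(n^2)$ and $F\ge-n^2$, so there are $O_\varepsilon(n^3)$ iterations. A vector has $n^{O(\ell)}$ neighbours, and only $O(n^4)$ when $s=1$. This gives the claimed running times.

### 4.3 Analysis

**A comparison vector.** Obtain $p^*$ from $p^\circ$ by resetting the key of $e$ to $e$ whenever $e$ and $p^\circ_e$ lie in the same inactive cell. The movers of $p^*$ are exactly the candidates that $p^\circ$ sends out of their cells. By Lemma 6,
$$\Lambda|S(p^*)|\le\varepsilon\Phi\le6\varepsilon U.$$
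In particular, $|S(p^*)|\le\Lambda$. On each active cell $C$, the map $r(p^*)$ equals $p^C$. Put
$$A=\sum_{C\text{ active}}\Delta_C(p^C).$$
Both $A$ and the corresponding sum over inactive cells are values of $\Delta$ at key vectors. By (2), each is at least $-\varepsilon U$. Lemma 4, applied to $p^\circ$, now gives
$$A+L(p^*)\le\Delta(p^\circ)+O(\varepsilon U).$$

For $e\notin E_0$, the key $p^*_e$ lies on the same side of each $\kappa_i$ as $\sigma^*(e)$. Using the prefix bases of $\sigma^*$, we obtain
$$\operatorname{Pen}(p^*)\le2\sum_{e\in E_0}d_e=O(\varepsilon U).$$
Consider the guess $z$ nearest to $\operatorname{pr}(p^*)$. It satisfies $Q(p^*)\le2q\Lambda^2/\mu=O(\varepsilon U)$. With (3), these estimates give
$$F(p^*)\le\Delta(\sigma^*)-A+O(\varepsilon U)\le O(U).\tag{6}$$

**A lower bound on $L$.** Let $\nu_e$ be the cost under $\mathrm{id}$ of the pairs containing $e$. Then $c_e(t)\ge|t-e|-1-2\nu_e$. By (1), $\sum_e\nu_e\le4U$. So every key vector satisfies
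$$L(p)\ge\sum_{e\in S(p)}\big(|p_e-e|+5\Lambda\big)-8U.\tag{7}$$

**The local optimum is good.** Let $p$ now be the final vector of step 2. Define $H(p')$ by replacing $Q(p')$ in $F(p')$ with its linearization
$$Q(p)+2\mu\langle\operatorname{pr}(p)-z,\ \operatorname{pr}(p')-\operatorname{pr}(p)\rangle$$
and adding
$$\sum_{e:\,p'_e\ne p_e}\Big(\frac{\varepsilon U}{n}+4\mu\ell\,[e\text{ lies in an active cell}]\Big).$$
This function has the form required by Lemma 7, and $H(p)=F(p)$.

Suppose a neighbour $p'\ne p$ changes the keys of $i$ candidates from active cells. Then $\|\operatorname{pr}(p')-\operatorname{pr}(p)\|_2^2\le2i^2\le4\ell i$. Hence
$$H(p')\ge F(p')+\varepsilon U/n\ge F(p)=H(p).$$
Convexity of the squared norm and (5) give $H(p^*)\le F(p^*)+2\varepsilon U$. By Lemma 7,
$$F(p)\le F(p^*)+2\varepsilon U+9\delta\|p-p^*\|.$$
By (7), $\|p-\mathrm{id}\|\le F(p)+8U+2\Lambda^2$. Also $\|p^*-\mathrm{id}\|\le\Phi\le6U$. Thus $(1-9\delta)F(p)\le F(p^*)+O(\varepsilon U)$. With (6), this gives first $F(p)\le O(U)$, and then
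$$A+F(p)\le\Delta(\sigma^*)+O(\varepsilon U).\tag{8}$$

**The true cost of $p$.** From $F(p)\le O(U)$ and (7), we get $Q(p)=O(U)$ and $\Lambda|S(p)|=O(U)$. Using $Q(p^*)=O(U)$ and Cauchy–Schwarz,
$$|S(p)|=O(\varepsilon\sqrt U)\le\Lambda,\qquad \|\operatorname{pr}(p)-\operatorname{pr}(p^*)\|=O(\delta\Lambda).\tag{9}$$
In an active cell $C$, we can therefore give $r(p)$ the profile of $p^C$ by changing $O(\delta\Lambda)$ keys. Each change alters $\Delta_C$ by at most $\Lambda$. Lemma 5 then yields $\Delta_C(r(p))\le\Delta_C(p^C)+O(\delta\Lambda^2)$. By Lemma 4 and (5),
$$\Delta(p)\le A+L(p)+O(\varepsilon U).\tag{10}$$

**The cost of step 3.** For $y\ge\frac12$, at most $4y$ positions lie within distance $y$ of $\kappa_i$. The slabs meeting this interval extend beyond it by at most $2\delta\Lambda$ positions in total. Each $p^C$ is two-to-one. So by (9), the interval contains the $p$-keys of at most $8y+\eta$ candidates, where
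$$\eta=O(\delta\Lambda+\varepsilon\sqrt U),\qquad \eta^2=O(\varepsilon U).$$

A pair reversed by step 3 consists of some $e\in B_i$ and $f\notin B_i$ with $p_f\le p_e$. Charge it to $(e,i)$ if $p_e+p_f\ge2\kappa_i$, and to $(f,i)$ otherwise. The charged candidate contributes some $y\ge\frac12$ to the $i$th term of $\operatorname{Pen}(p)$. The other candidate's key is within $y$ of $\kappa_i$. So the charged candidate receives at most $8y+\eta$ charges for this $i$.

If $y\ge\eta$, this is at most $9y$. For each $i$, at most $9\eta$ charged candidates have $y<\eta$, and each receives at most $9\eta$ charges. Therefore
$$\Delta(\sigma)\le\Delta(p)+9\operatorname{Pen}(p)+162\eta^2.$$
By (10) and (8),
$$\Delta(\sigma)\le A+F(p)+O(\varepsilon U)\le\Delta(\sigma^*)+O(\varepsilon U).$$
Hence $\operatorname{cost}(\sigma)\le(1+O(\varepsilon))\mathrm{OPT}$. ∎

## 5. Proof of Theorem 2

Let $\chi_e\in\mathbb Z^g$ be the unit vector of the group of $e$. Enlarge the automaton by a factor of at most $(n+1)^g$, so that each state records the counts of the letters read. Make it accept only words whose counts are the group sizes.

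For a key vector $p$, put $N_p(h)=\sum_e[p_e\le h]\chi_e$. For a word $u$, let $N_u(h)$ be the count vector of its first $h$ letters. For such functions, write $\|N\|=\sum_{h\in[n]}\|N(h)\|$. Clearly $\|N_p-N_{p'}\|\le\|p-p'\|$.

Given $p$ and an accepted word $u$, let $\sigma$ be the feasible ranking with word $u$ that lists each group in the order $\bar p$. Within a group, one of the sets $\{e:p_e\le h\}$ and $\{e:\sigma(e)\le h\}$ contains the other. So $\|p-\sigma\|=\|N_p-N_u\|$, and (2) gives
$$\Delta(\sigma)\le\Delta(p)+2\|N_p-N_u\|.\tag{11}$$
We minimize an approximation to the right side.

### 5.1 Plans

A *plan* for a cell $V$ of level $j$ has one of two forms.

- It is *terminal*, and consists of a map $r_V:V\to V$. This map is its key vector.
- If $j\ge1$, it may consist of a plan for each child, together with at most $\Lambda_{j-1}$ *moves* $(e,t)\in V^2$ on distinct candidates. Its key vector combines the children's vectors and then sets the key of $e$ to $t$ for each move. These moves have *size* $\Lambda_{j-1}$.

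Consider a plan for the root $[n]$ at level $j_{\max}$, with key vector $p$. Let $W$ be the total size of all its moves, and let $r$ be the union of its terminal maps. For a move at $V$ and a position $x\in V$, let $x^\downarrow$ be the first position of the child of $V$ containing $x$. Define
$$\operatorname{val}=\sum_{V\text{ terminal}}\Delta_V(r_V)+\sum_{\text{moves }(e,t)}c_e(t),$$
$$\widetilde N(h)=N_r(h)+\sum_{\text{moves }(e,t)}\big([t^\downarrow\le h]-[e^\downarrow\le h]\big)\chi_e.$$

Lemma 4 and induction give $|\Delta(p)-\operatorname{val}|\le6W$. The key overwritten by a move $(e,t)$ lies in the child containing $e$. Rounding that key to $e^\downarrow$, and $t$ to $t^\downarrow$, changes each by at most the size of the move. Hence $\|\widetilde N-N_p\|\le2W$.

For a plan and an accepted word $u$, put
$$\operatorname{score}=\operatorname{val}+10W+2\|\widetilde N-N_u\|.$$
The preceding bounds give
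$$0\le\operatorname{score}-\big(\Delta(p)+2\|N_p-N_u\|\big)\le20W.\tag{12}$$

Apply Lemma 5 to every cell, with $\Lambda=\Lambda_j$ at level $j$, and refine its classes by groups. Fix one representative map for each of its at most $(n+1)^{gq}$ profiles. A plan is *restricted* if all its terminal maps are representatives.

### 5.2 A restricted plan of small score

For a cell $V$ of level $j\ge1$, let $S_V$ consist of the $e\in V$ such that $p^\circ_e$ lies in $V$ but in a different child from $e$. The sets $S_V$ are pairwise disjoint. By Lemma 6, every $e\in S_V$ has $d_e>K\Lambda_{j-1}$.

Build a plan from the root downward. If $j=0$ or $|S_V|>\Lambda_{j-1}$, make $V$ terminal with map $p^V$. Otherwise use the moves $(e,p^\circ_e)$ for $e\in S_V$, and recurse on the children.

By induction, the plan for $V$ has key vector $p^V$. So the whole plan has key vector $p^\circ$. Each move $(e,t)$ has size less than $\varepsilon d_e$, so $W\le\varepsilon\Phi$. Take $u$ to be the word of $\sigma^*$. By (3) and (12), the score is at most $\Delta(\sigma^*)+O(\varepsilon\Phi)$.

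Now replace each terminal map by the representative of its profile. Nothing changes at level $0$, because $\Lambda_0\le R\le1/\delta$.

At a terminal cell of level $j\ge1$, Lemma 5 shows that $\operatorname{val}$ changes by at most $3\delta\Lambda_j^2$. The two maps send equally many members of each group to each slab, so $\widetilde N$ changes by at most $\delta\Lambda_j^2$ in norm. Moreover,
$$\delta\Lambda_j^2\le\varepsilon\Lambda_{j-1}^2\le\varepsilon\sum_{e\in S_V}d_e.$$
The total change in score is thus $O(\varepsilon\Phi)$. By (1), some restricted plan and accepted word have score at most $\Delta(\sigma^*)+O(\varepsilon)\mathrm{OPT}$. By (11) and (12), a pair of minimum score yields a $(1+O(\varepsilon))$-approximation.

### 5.3 Minimizing the score

Fix a cell $V$ used by a plan. On the positions of $V$, the rest of the plan contributes a constant vector $o$ to $\widetilde N$. Indeed:

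- Terminal cells to the left contribute their group counts, and those to the right contribute zero.
- Moves at cells disjoint from $V$ contribute zero.
- A move at an ancestor contributes a constant on each child of that ancestor.

The coordinates of $o$ have absolute value at most $n(j_{\max}+1)$.

Use a table indexed by $(V,o,x,x')$, where $x,x'$ are automaton states. An entry is the minimum contribution of $V$ to the score, over restricted plans for $V$ and runs of length $|V|$ from $x$ to $x'$. The contribution consists of the terminal costs and move costs (including $10$ times their sizes) in that plan, and the count discrepancies at positions in $V$. We fill the table from level $0$ upward, taking the better of two cases.

*Terminal plans.* Enumerate the representative. Together with $o$, it determines $\widetilde N$ on $V$. Since states record $N_u$, the best run is a shortest path in a layered copy of the automaton.

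*Nonterminal plans.* Enumerate the number of moves for each group, source child and destination child, with total at most $\Lambda_{j-1}$. There are at most $(n+1)^{g(R+1)^2}$ choices. These numbers and $o$ determine the offsets of all children. The children's contributions do not otherwise depend on the moves.

For each group and source child, the cheapest moves with the prescribed numbers form a minimum-cost assignment of distinct candidates to destination children. Assigning $e$ to $C$ costs $\min_{t\in C}c_e(t)$. Finally, choose the automaton states between consecutive children by a shortest-path computation on their table entries.

The answer is the best root entry with $o=0$, from an initial state to an accepting state. The total time is $n^{O_\varepsilon(g)}|\mathcal A|^{O(1)}$. ∎

## 6. Proof of Theorem 3

We reduce from (F6). As in the NP-hardness proof of [1], we use two voters whose opposing preferences cancel.

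The candidates are the triples $T$ and further parts $Q_1,\dots,Q_r$, with $n=O(m)$ candidates in total. The first voter lists $T,Q_1,\dots,Q_r$. The second lists $Q_1,\dots,Q_r,T$, with the order inside every part reversed. They agree exactly on pairs from two different parts $Q_i$. Hence
$$\operatorname{cost}(\sigma)=c_0+\operatorname{inv}(\sigma),$$
where $0<c_0\le n^2$ is independent of $\sigma$, and $\operatorname{inv}(\sigma)$ counts the unanimous pairs that $\sigma$ reverses.

In each construction we define *misplaced* candidates and prove two statements.

1. A perfect matching gives a feasible ranking with $\operatorname{inv}=0$.
2. A feasible ranking with $\xi$ misplaced candidates has $\operatorname{inv}\ge m\xi$, and yields a matching of size at least $m-6\xi$.

Thus $\mathrm{OPT}=c_0$ in the first case of (F6), and $\mathrm{OPT}\ge c_0+\gamma_0m^2/6$ in the second. Since $c_0=O(m^2)$, the theorem follows.

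### (a) Three binary matroids

The parts are $P_1,X,P_2,P_3,Y,P_4$, where each $P_i$ has $m$ new elements. Work over $\mathbb F_2$, with coordinates indexed by $X\cup Y\cup Z\cup P_1\cup\dots\cup P_4$. Represent each candidate outside $T$ by its own unit vector. Represent a triple $(x,y,z)$ by $x+y+z$.

Let $M_i$ be the matroid of the projections of these vectors to the coordinates $C_i$, where
$$C_1=X,\qquad C_2=C_1\cup Y\cup P_1\cup P_2,\qquad C_3=C_2\cup Z\cup P_3\cup P_4.$$
A linear map cannot increase the codimension of one subspace in another, so these matroids form a flag matroid. Their ranks are $m$, $4m$ and $7m$.

If $N$ is a perfect matching, list
$$N,\ P_1,\ X,\ P_2,\ P_3,\ Y,\ P_4,\ T\setminus N.$$
The three prescribed prefixes span the respective coordinate spaces, and $\operatorname{inv}=0$.

Conversely, let a feasible ranking have prefix bases $B_1\subset B_2\subset B_3$. Necessarily $P_1\cup P_2\subseteq B_2\setminus B_1$ and $P_3\cup P_4\subseteq B_3\setminus B_2$. Call $x\in X$ misplaced if $x\notin B_2\setminus B_1$. Call $y\in Y$ misplaced if $y\notin B_3\setminus B_2$. Each misplaced candidate is reversed with all of some $P_i$, so $\operatorname{inv}\ge m\xi$.

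Let $N=B_3\cap T$. Then $m\le|N|\le m+\xi$. If $x$ is not misplaced, some triple in $B_1$ contains it, because $B_1$ spans the coordinates $C_1$. Likewise, if $y$ is not misplaced, some triple in $B_2$ contains it. Every $z$ lies in a triple of $B_3$.

So $N$ covers at least $m-\xi$ elements of each of $X$, $Y$ and $Z$. Deleting at most $2\xi$ triples for each side removes all repetitions. This leaves a matching of size at least $m-6\xi$.

### (b) Prefix quotas

The parts are $P_1,A,P_2,A',P_3$, where $|P_i|=m$, $A=\{a_t:t\in T\}$ and $A'=\{a'_t:t\in T\}$. The groups are the sets $\{t,a_t,a'_t\}$ and the singletons of the $P_i$.

Prefix quotas can force the $r$th-ranked member of a group into any interval $[u,v]$ of positions. It suffices to allow at most $r-1$ members in the top $u-1$, and to require at least $r$ in the top $v$.

Split the positions into three consecutive stretches of length $|T|+m$. Pin the candidates of $P_i$ to positions $m+1,\dots,2m$ of stretch $i$. This leaves $m$ *left* positions and $|T|-m$ *right* positions in each stretch.

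Write $X=\{x_1,\dots,x_m\}$, and let $\deg x$ be the number of triples containing $x$. In the first stretch, let the interval $W(x_j)$ consist of:

- the pinned positions;
- the $j$ nearest left positions;
- the $\sum_{i\le j}(\deg x_i-1)$ nearest right positions.

Define $W(y)$ and $W(z)$ in the same way in the second and third stretches. For $t=(x,y,z)$, force the first, second and third members of its group into $W(x)$, $W(y)$ and $W(z)$ respectively.

Let $N_i$ be the set of triples whose groups occupy a left position of stretch $i$. By counting, the members forced into $W(x_1),\dots,W(x_j)$ fill all unpinned positions of $W(x_j)$. This holds for every $j$, so $N_1$ covers each element of $X$ exactly once. Similarly, $N_2$ covers $Y$ exactly once and $N_3$ covers $Z$ exactly once. Every choice of three such sets can be realized by a feasible ranking. In particular, feasible rankings exist.

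Given a perfect matching $N$, take $N_1=N_2=N_3=N$. Order the group of $t$ as $(t,a_t,a'_t)$ if $t\in N$, and as $(a_t,a'_t,t)$ otherwise. Then $A$ lies between $P_1$ and $P_2$, and $A'$ lies between $P_2$ and $P_3$. Hence $\operatorname{inv}=0$.

Conversely, take any feasible ranking. Call $a_t$ misplaced if it is not between $P_1$ and $P_2$. Call $a'_t$ misplaced if it is not between $P_2$ and $P_3$. Again $\operatorname{inv}\ge m\xi$.

Suppose $t\in N_1$ and neither $a_t$ nor $a'_t$ is misplaced. The first member of the group precedes $P_1$, so the group appears in the order $(t,a_t,a'_t)$. Then $a_t$ occupies a left position of stretch 2, and $a'_t$ a left position of stretch 3. Thus $t\in N_2\cap N_3$. It follows that $N_1\cap N_2\cap N_3$ is a matching of size at least $m-\xi$. ∎

## References

1. S. Ando and Y. Yokoi. Ranking and rank aggregation with matroid prefix constraints. arXiv:2607.07153, 2026.
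2. L. E. Celis, D. Straszak and N. K. Vishnoi. Ranking with fairness constraints. ICALP 2018.
3. D. Chakraborty, S. Das, A. Khan and A. Subramanian. Fair rank aggregation. NeurIPS 2022.
4. D. Chakraborty, H. Das, S. Dey and A. H. Y. Yan. Improved rank aggregation under fairness constraint. IJCAI 2025; arXiv:2505.10006.
5. D. Chakraborty, A. Mazumdar, B. Saha and A. H. Y. Yan. Fairness in aggregation: optimal top-$k$ and improved full ranking. ICML 2026; arXiv:2605.23265.
6. C. Chekuri, J. Vondrák and R. Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. SODA 2011.
7. D. Coppersmith, L. Fleischer and A. Rudra. Ordering by weighted number of wins gives a good ranking for weighted tournaments. SODA 2006.
8. P. Diaconis and R. L. Graham. Spearman's footrule as a measure of disarray. *J. Royal Statistical Society B* 39, 1977.
9. J. Fox, L. M. Lovász and Y. Zhao. A fast new algorithm for weak graph regularity. *Combinatorics, Probability and Computing* 28, 2019; arXiv:1801.05037.
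10. A. Frieze and R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19, 1999.
11. C. Kenyon-Mathieu and W. Schudy. How to rank with few errors. STOC 2007.
12. J. Lee, M. Sviridenko and J. Vondrák. Submodular maximization over multiple matroids via generalized exchange properties. *Mathematics of Operations Research* 35, 2010.
13. E. Petrank. The hardness of approximation: gap location. *Computational Complexity* 4, 1994.
14. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
15. D. Wei, M. M. Islam, B. Schieber and S. Basu Roy. Rank aggregation with proportionate fairness. SIGMOD 2022.
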